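\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\B{{\mathcal B}}
\def\eps{\varepsilon}

\begin{document}

\title[Universality of Chernov's order one invariant]
{A short proof of the universality of Chernov's order one invariant
of framed knots in $S^1$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Chernov found an explicit order one invariant $I$ of framed knots in an
oriented $S^1$-bundle over an oriented surface $F\neq S^2$. For
$F\neq S^2, S^1\times S^1$ he proved that $I$ determines all order one
invariants with values in Abelian groups.

We give a short self-contained proof. The jump of $I$ at a crossing change is
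a second difference, and convolution with the sequence $|n|$ inverts the
second difference up to a factor of two. This also gives a formula for any
order one invariant in terms of $I$.
\end{abstract}

\maketitle

\section{Main Results}

\subsection{Introduction}
Manifolds and maps are smooth. {\em Surfaces\/} are connected and oriented,
and they may be noncompact. By a {\em curve\/} we mean an immersed oriented
circle, and by a {\em framing\/} a vector field along it that is nowhere
tangent to it. A {\em knot\/} is a curve without multiple points. A
{\em singular knot\/} is allowed to have finitely many double points, with
independent velocity vectors at each of them.

For knots in line bundles over surfaces, Fiedler~\cite{Fiedler} obtained order
one invariants as sums over the crossings of a projection.
Chernov~\cite{ChernovLine} refined them to a universal order one invariant.
He then treated $S^1$-bundles~\cite{ChernovShadows} and wave
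fronts~\cite{ChernovFronts}. In~\cite{Chernov} he defined an invariant $I$ of
framed knots in an $S^1$-bundle over $F\neq S^2$ and proved that it is
universal among order one invariants when $F\neq S^2,S^1\times S^1$.

The proof in~\cite{Chernov}, the only one we know of, reduces universality to
the injectivity of a second difference operator $\Delta$ on the free Abelian
group spanned by classes of pairs of loops. It then splits this group according
to the projections of the loops to $F$. A three-part proposition on conjugacy,
based on Preissman's theorem on negatively curved manifolds, is used to sort
the summands into two types and to order a basis of each so that $\Delta$
becomes tridiagonal.

We keep Chernov's reduction and replace the analysis that follows it by the
classical identity
\begin{equation}\label{green}
|n-1|-2|n|+|n+1|=
\begin{cases}2,& n=0,\\ 0,& n\in\Z\setminus\{0\}.\end{cases}
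\end{equation}
It inverts $\Delta$ in one line, with no splitting, ordering or cases. The one
fact on conjugacy that is still needed, Proposition~\ref{free}, also appears
in~\cite{Chernov}. We get it from a standard covering space argument, so neither
hyperbolic metrics nor Preissman's theorem is used. Nor do we use the
$h-$principle, which enters the construction of $I$ in~\cite{Chernov}.

No result of~\cite{Chernov} is assumed. In particular we prove that $I$ is an
invariant. As in~\cite{Chernov} this is done with Reidemeister moves, but we
first add a term that accounts for an arbitrary framing, in the spirit of the
writhe correction of~\cite{Kauffman}. The ordinary moves then suffice.

\subsection{Construction of the invariant}
Throughout, $p:M\to F$ is an $S^1$-bundle with $M$ oriented and $F\neq S^2$,
and $\mathcal F$ is a component of the space of framed curves in $M$. The
orientations of $M$ and $F$ orient the fibers, and we call this direction
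{\em up}. The class $f\in\pi_1(M)$ of a fiber generates the kernel of the
surjection $p_*:\pi_1(M)\to\pi_1(F)$. It is central, because the pullback of
$p$ to any loop in $F$ is a torus.

\begin{prop}\label{free}
Suppose that $F\neq S^2,S^1\times S^1$ or that $p$ is trivial. Then for every
$\alpha\in\pi_1(M)$ the elements $\alpha f^n$, $n\in\Z$, are pairwise
nonconjugate.
\end{prop}

This is proved in Section~\ref{prooffree}.

Let $\B$ be the set of pairs of elements of $\pi_1(M)$, taken up to simultaneous
conjugation and up to order, and let $\Z[\B]$ be the free Abelian group on $\B$.
The two loops $\alpha,\beta$ of a singular knot $S$ with one double point
define a class $[S]=[\alpha,\beta]\in\B$. Whenever a pair $(\alpha,\beta)$ is
given, we write
\[
b_n=[\alpha f^n,\beta f^{-n}],\qquad n\in\Z .
\]
Conjugating the pair preserves each $b_n$, and reversing its order turns $b_n$
into $b_{-n}$. So there is a well-defined homomorphism
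\[
\Delta:\Z[\B]\to\Z[\B],\qquad \Delta[\alpha,\beta]=b_1-2b_0+b_{-1}.
\]
For the pair $(K,1)$, where $K\in\mathcal F$ is regarded as a loop, we use the
notation $c_n=[Kf^n,f^{-n}]$. These classes depend only on $\mathcal F$.

Call a framed knot $K\in\mathcal F$ {\em generic\/} if $p(K)$ is an immersion
whose multiple points are transverse double points. Such a knot has the
following three kinds of data.

\smallskip
{\em Crossings.} At a double point $d$ of $p(K)$, name the branches
{\em left\/} and {\em right\/} so that their projected velocities, in this
order, are a positive basis of $T_dF$. Push a thin finger of the left branch
up the fiber over $d$ until it meets the right branch, and call the resulting
singular knot $K^l_d$. Pushing the right branch up instead gives $K^r_d$.

\smallskip
{\em The winding number\/} (compare~\cite{Reinhart}). Fix a curve $C$ on $F$
freely homotopic to the projections of the curves of $\mathcal F$. Let $\vec C$
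be its tangent lift to the bundle $STF\to F$ of tangent directions, and let $h$
be the class of the counterclockwise fiber of $STF$. The tangent lift of $p(K)$
is freely homotopic to $\vec C h^{i}$ for some integer $i=i(K)$. This integer
is unique by Proposition~\ref{free}, which applies for every $F\neq S^2$ since
$ST(S^1\times S^1)$ is trivial. Thus $i(K)$ is preserved by regular homotopy of
$p(K)$. It changes by $1$ or $-1$ when a positive (counterclockwise) or
negative (clockwise) kink is added.

\smallskip
{\em The twisting number.} The upward vector field is a framing of $K$, the
{\em vertical\/} one. Let $\tau(K)\in\Z$ be the number of right-handed full
twists of the given framing relative to the vertical one.

\begin{defin}[of the invariant $I$]
For a generic $K\in\mathcal F$ put
\begin{equation}\label{defI}
I(K)=i(K)(c_1-c_{-1})+\tau(K)\,\Delta c_0
+2\sum_d\bigl([K^l_d]-[K^r_d]\bigr)\in\Z[\B].
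\end{equation}
\end{defin}

Chernov first isotopes $K$ so that its framing projects to the right of $p(K)$.
Then $\tau(K)=0$, and~\eqref{defI} is his formula. (His $i(K)$ is the signed
number of kinks to be added to $C$ to reach the regular homotopy class of
$p(K)$. It equals ours by the two properties of $i(K)$ noted above.)

\begin{defin}[order one invariants]
A framed singular knot $S\in\mathcal F$ with one double point has two
resolutions $S^+$ and $S^-$. In $S^+$ the velocities of a first and a second
branch, followed by the vector from the second branch to the first, are a
positive basis. For an isotopy invariant $v$ of framed knots in $\mathcal F$
with values in an Abelian group, put $v'(S)=v(S^+)-v(S^-)$. We say that $v$ has
{\em order one\/} (meaning at most one) if, for every singular knot in
$\mathcal F$ with two double points, $v'$ takes equal values on the two
resolutions of either of them.
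\end{defin}

Both theorems below are due to Chernov~\cite{Chernov}. The second is the main
one.

\begin{thm}\label{order1}
For every $F\neq S^2$, formula~\eqref{defI} defines an isotopy invariant of
framed knots in $\mathcal F$. It satisfies $I'(S)=2\Delta[S]$ and has order one.
\end{thm}

The proof occupies Section~\ref{prooforder1}.

\begin{thm}\label{universal}
Suppose that $F\neq S^2,S^1\times S^1$, or that $p$ is the trivial bundle over
$S^1\times S^1$. If two framed knots $K_1,K_2\in\mathcal F$ satisfy
$I(K_1)=I(K_2)$, then $v(K_1)=v(K_2)$ for every order one invariant $v$ with
values in any Abelian group $\mathcal A$.
\end{thm}

We prove this in Section~\ref{proofuniversal}.

\section{Proofs}

\subsection{Proof of Proposition~\ref{free}}\label{prooffree}
It is enough to show that $\gamma\alpha\gamma^{-1}=\alpha f^n$ implies $n=0$.
If $p$ is trivial, this follows by projecting the relation to $\pi_1(S^1)=\Z$.

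Otherwise, let $F'\to F$ be the covering whose group is generated by
$p_*\alpha$ and $p_*\gamma$. The surface $F'$ is not closed. Indeed, if it
were, then $F$ would be closed of genus at least two, hence so would $F'$, and
$H_1(F')$ would need at least four generators. Therefore $H^2(F';\Z)=0$, and
the pulled back oriented bundle $M'\to F'$ is trivial. The subgroup
$\pi_1(M')=p_*^{-1}(\pi_1(F'))$ of $\pi_1(M)$ contains $\alpha$, $\gamma$ and
$f$, so we are back in the trivial case.\qed

\subsection{Proof of Theorem~\ref{order1}}\label{prooforder1}
Consider a crossing $d$ at which the left branch passes just above ($\eps=1$)
or just below ($\eps=-1$) the right one. It is the resolution of sign $\eps$ of
a double point. Let $\alpha$ be the loop that leaves this double point along
the left branch, and let $\beta$ be the other loop. Then
\begin{equation}\label{local}
[K^l_d]-[K^r_d]=\eps\,(b_{-\eps}-b_0).
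\end{equation}
To see this, let $\eps=1$. The right finger meets the left branch at once, so
$[K^r_d]=b_0$. The left finger goes once around the fiber. The loop $\alpha$
now begins by descending this finger and $\beta$ ends by climbing it, so
$[K^l_d]=[\alpha f^{-1},\beta f]=b_{-1}$. For $\eps=-1$ the roles are
exchanged, giving $[K^l_d]=b_0$ and $[K^r_d]=b_1$.

By general position, two isotopic generic framed knots are joined by an isotopy
that is generic except at finitely many moments. At each of these the
projection has one triple point, self-tangency or cusp, and undergoes the
corresponding Reidemeister move. The classes $[K^l_d]$ and $[K^r_d]$ are
represented by arcs of $K$ and of the fiber over $d$. These arcs vary
continuously, so the classes are constant for as long as the crossing $d$
exists. The numbers $i$ and $\tau$ are constant for as long as the projection
is an immersion. In particular, $I$ does not change at a triple point.

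At a self-tangency two crossings of the same two strands are born or die.
Pushing a given strand up to the other yields the same class at both crossings.
That strand is left at one crossing and right at the other, so the two
summands cancel.

At a cusp the knot undergoes an ordinary first Reidemeister move in a small
ball. Reversing time if necessary, suppose that a kink is born. Let $\eps$ be
the sign of its crossing, and let $\rho=1$ if it is counterclockwise and
$\rho=-1$ otherwise. Then $i$ changes by $\rho$. The vertical framing gains
$\eps$ twists relative to the framing carried by the isotopy, so $\tau$ changes
by $-\eps$. The small loop leaves the crossing along the right branch if
$\rho=1$, and along the left branch if $\rho=-1$. Hence $b_n=c_{\rho n}$
in~\eqref{local}, and $I$ changes by
\begin{multline*}
\rho(c_1-c_{-1})-\eps(c_1-2c_0+c_{-1})+2\eps(c_{-\eps\rho}-c_0)\\
=(\rho-\eps)c_1-(\rho+\eps)c_{-1}+2\eps\, c_{-\eps\rho}.
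\end{multline*}
This vanishes both for $\rho=\eps$ and for $\rho=-\eps$. So $I$ is an isotopy
invariant.

Now let $S$ have one double point. After a small perturbation its projection is
generic, and $S^\pm$ are obtained by moving the left branch slightly up or down.
All terms of~\eqref{defI} agree for $S^+$ and $S^-$ except the term of this
crossing. By~\eqref{local},
\[
I'(S)=2(b_{-1}-b_0)+2(b_1-b_0)=2\Delta[S].
\]
Switching another crossing does not affect $[S]$, so $I$ has order one.\qed

\subsection{Proof of Theorem~\ref{universal}}\label{proofuniversal}
The following standard fact is used without proof in~\cite{Chernov}. We include
the argument because the framings need some care.

\begin{prop}\label{weight}
If $v$ has order one, then $v'(S)$ depends only on $[S]$, for singular knots
$S\in\mathcal F$ with one double point.
\end{prop}

\begin{proof}
If $[S_0]=[S_1]$, then $S_0$ and $S_1$ are homotopic through loops with a marked
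double point. A zero velocity, a tangency of branches, a triple point and a pair
of extra double points all have codimension at least two among such loops. So
we may assume that the only degenerations are finitely many crossing changes
away from the marked point, and these preserve $v'$. Carrying the framing
along, we reduce to the case where $S_0$ and $S_1$ differ only by $m$ twists of
the framing.

The bundle $TM\cong p^*(TF\oplus\R)$ is trivial, since $F$ immerses in $\R^3$.
So the velocity and the framing of a curve define an element of
$\pi_1(SO(3))=\Z/2$. This element is constant on $\mathcal F$ and changes with
each twist, hence $m$ is even. Finally, two twists can be added or removed by
making a small kink, switching its crossing and undoing the kink. This again
preserves $v'$.
\end{proof}

Thus there is a homomorphism $w:\Z[\B]\to\mathcal A$ with $w[S]=v'(S)$; we let
it vanish on the classes not realized in $\mathcal F$. Join $K_1$ to $K_2$ by a
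generic path in $\mathcal F$. It passes through finitely many singular knots
$S_j$, each with one double point. Put $x=\sum_j\pm[S_j]$, with the plus sign
when the path goes from $S_j^-$ to $S_j^+$. Adding up the jumps, we get
\begin{equation}\label{jumps}
v(K_2)-v(K_1)=w(x),\qquad I(K_2)-I(K_1)=2\Delta x .
\end{equation}

It remains to recover $x$ from $\Delta x$. Let $\Z^{\B}\supset\Z[\B]$ be the
group of all, possibly infinite, formal integer combinations of elements of
$\B$. Define a homomorphism
\[
G:\Z[\B]\to\Z^{\B},\qquad G[\alpha,\beta]=\sum_{n\in\Z}|n|\,b_n .
\]
The sum makes sense: if $b_n$ equals a given class $[\xi,\eta]$, then
$\alpha f^n$ is conjugate to $\xi$ or to $\eta$, and by Proposition~\ref{free}
this happens for at most two values of $n$. The sum does not depend on the
order of $\alpha$ and $\beta$, because $|-n|=|n|$. Since
$Gb_k=\sum_n|n-k|\,b_n$, identity~\eqref{green} gives
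\[
G\Delta b_0=\sum_{n\in\Z}\bigl(|n-1|-2|n|+|n+1|\bigr)\,b_n=2b_0
\]
for every $b_0\in\B$. Hence $G\bigl(I(K_2)-I(K_1)\bigr)=4x$ by~\eqref{jumps}.
If $I(K_1)=I(K_2)$, then $4x=0$ in the free Abelian group $\Z[\B]$. So $x=0$,
and $v(K_1)=v(K_2)$.\qed

\begin{rem}
For any two framed knots in $\mathcal F$ the proof gives
\[
v(K_2)=v(K_1)+w\Bigl(\tfrac14\,G\bigl(I(K_2)-I(K_1)\bigr)\Bigr).
\]
The division by $4$ takes place in $\Z[\B]$, so torsion in $\mathcal A$ causes
no difficulty. This is the analogue for $S^1$-bundles of the formula for line
bundles in~\cite{ChernovLine}.
\end{rem}

\end{document}
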